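# A short proof of the Nevries–Rosenke theorem on bad 2-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevries and Rosenke proved that the clique arrangement of a strongly chordal graph has a bad 2-cycle if and only if the graph contains one of seven induced subgraphs. We give a short, self-contained proof that treats the seven graphs together. It rests on one observation about four-vertex paths and applies to every graph with no induced $C_4$, $C_5$ or 3-sun. We also give a short proof that none of the seven graphs is a leaf power.

## 1. Introduction

Graphs are finite and simple. For $i\in\{0,1\}$ we write $\bar i=1-i$.

A *node* of a graph $G$ is a nonempty intersection of one or more maximal cliques. The *clique arrangement* $\mathcal A(G)$ is the digraph on the nodes with an arc $X\to Z$ whenever $X\subsetneq Z$ and no node lies strictly between them. Nodes $S_0,S_1,T_0,T_1$ form a *bad 2-cycle* if, for all $i,j\in\{0,1\}$, some directed path from $S_i$ to $T_j$ contains no node $X$ with

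$$S_0\cup S_1\subseteq X\subseteq T_0\cap T_1. \tag{1}$$

The *3-sun* consists of a triangle and three pairwise nonadjacent vertices, one for each edge of the triangle, each adjacent exactly to the ends of its edge. Strongly chordal graphs are the chordal graphs with no induced sun [4]. In particular, they have no induced $C_4$, $C_5$ or 3-sun.

The main theorem of [8] is the following. The graphs $G_1,\dots,G_7$ are defined in Section 2.

**Theorem (Nevries and Rosenke).** *Let $G$ be strongly chordal. Then $\mathcal A(G)$ has a bad 2-cycle if and only if $G$ contains one of $G_1,\dots,G_7$ as an induced subgraph.*

### Previous work

Nevries and Rosenke also showed that none of the seven graphs is a leaf power, and deduced that clique arrangements of leaf powers have no bad 2-cycle. The example $G_7$ is due to Bibelnieks and Dearing [1]; see also [2]. Lafond [6] later found infinitely many minimal strongly chordal graphs that are not leaf powers. Recognizing leaf powers is now known to be NP-complete [3].

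The only proof of the theorem known to me is the original one, which I describe as it appears in the arXiv version of [8]. It uses six auxiliary lemmas and the characterization of strongly chordal graphs by bad $k$-cycles from [7]. It selects a bad 2-cycle by two extremal conditions and proves eight claims about it. A case analysis with sixteen explicit embeddings then produces one of the seven graphs.

### What is new

We pass through a single adjacency pattern, called a *frame*, whose vertices may coincide and in which many adjacencies are left unspecified. This has three advantages.

- A frame can be read off from any bad 2-cycle, so no extremal cycle is needed.
- A frame with the fewest "cross edges" directly gives one of the seven graphs. One exchange argument replaces the case analysis.
- The proof needs only two short lemmas and no outside result. It uses only the absence of induced $C_4$, $C_5$ and 3-suns, so the theorem extends to a larger class that includes non-chordal graphs.

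Three ideas are retained from [8]: examining the arc at which a path leaves $T_0\cap T_1$, exchanging a central vertex for an outer one (done there case by case), and the choice of nodes in the converse direction. Lemmas 2 and 3 are close in spirit to known facts on totally balanced and hereditary Helly families of neighbourhoods [4, 5].

## 2. The seven graphs and frames

Start with ten vertices $x_i,y_{ij},z_{ij}$, where $i,j\in\{0,1\}$, and put $Y_j=\{y_{0j},y_{1j}\}$.

1. Make each $\{x_0,x_1\}\cup Y_j$ a clique, and join each $z_{ij}$ to $x_i$ and $y_{ij}$.
2. Add any set of *cross edges* between $Y_0$ and $Y_1$ such that $Y_0\cup Y_1$ does not induce a $C_4$.
3. Call $Y_j$ *covered* if some vertex of $Y_{\bar j}$ is adjacent to both vertices of $Y_j$. For each covered $Y_j$, add a vertex $a_j$ adjacent exactly to $\{x_0,x_1\}\cup Y_j$.

Step 2 excludes only the two perfect matchings, so it allows 14 sets. Up to the symmetries $i\mapsto\bar i$ and $j\mapsto\bar j$, they give exactly the seven graphs of [8, Figure 1], where $a_j$ is called $z_j$.

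| Graph | Cross edges | Sets of this type | Added vertices |
|---|---|---|---|
| $G_1$ | none | 1 | none |
| $G_2$ | $y_{00}y_{01}$ | 2 | none |
| $G_3$ | $y_{00}y_{11}$ | 2 | none |
| $G_4$ | $y_{00}y_{01},\ y_{00}y_{11}$ | 4 | $a_1$ |
| $G_5$ | all but $y_{10}y_{01}$ | 2 | $a_0,a_1$ |
| $G_6$ | all but $y_{10}y_{11}$ | 2 | $a_0,a_1$ |
| $G_7$ | all four | 1 | $a_0,a_1$ |

Say that $u$ *sees* $v$, written $u\sim v$, if $u$ and $v$ are **equal or adjacent**. Let $N[u]$ be the set of vertices that $u$ sees. A vertex sees a set if it sees every member of the set.

**Definition.** A *frame* in $G$ is a family of vertices $x_i,y_{ij},z_{ij},a_j$, **not necessarily distinct**, such that for all $i,j\in\{0,1\}$:

- **(F1)** $\{x_0,x_1,y_{0j},y_{1j},a_j\}$ is a clique, and $a_j\not\sim y_{i\bar j}$;
- **(F2)** $z_{ij}$ sees $x_i$ and $y_{ij}$, but not $x_{\bar i}$.

We prove the following statement, which contains the theorem of Nevries and Rosenke.

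**Theorem 1.** *If $G$ has no induced $C_4$, $C_5$ or 3-sun, the following are equivalent.*

- (a) *$\mathcal A(G)$ has a bad 2-cycle.*
- (b) *$G$ has a frame.*
- (c) *$G$ contains one of $G_1,\dots,G_7$ as an induced subgraph.*

## 3. Two lemmas

In Sections 3 and 4, $G$ has no induced $C_4$, $C_5$ or 3-sun. Call a sequence of vertices $(p,q,r,s)$ *taut* if

$$p\sim q\sim r\sim s,\qquad p\not\sim r,\qquad q\not\sim s.$$

These conditions force the four vertices to be distinct.

**Lemma 2.** *Let $(p,q,r,s)$ be taut. Then $p\not\sim s$. Moreover, if $u$ sees $p$ and $s$, and $w$ sees $q$ and $r$, then $u\sim w$.*

*Proof.* If $p\sim s$, then $pqrs$ is an induced $C_4$. So $pqrs$ is an induced path, and $u$ is not on it. The vertex $u$ sees both $q$ and $r$, because seeing neither gives an induced $C_5$ and seeing exactly one gives an induced $C_4$.

Suppose $w\not\sim u$. Then $w\notin\{p,q,r,s,u\}$. We have $w\not\sim p$, since otherwise $wpur$ is an induced $C_4$. Symmetrically, $w\not\sim s$. Now the triangle $uqr$ and the vertices $p,s,w$ induce a 3-sun, a contradiction. ∎

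We will use the following immediate property of nodes.

> **(N)** If $X$ is a node and $u\notin X$, then some vertex sees $X$ but not $u$.

Indeed, some maximal clique contains $X$ but not $u$, and by maximality one of its vertices does not see $u$.

**Lemma 3.** *Let $A,B$ be nodes with $A\not\subseteq B$. As $v$ ranges over the vertices that see $A$, the sets $N[v]\cap B$ form a chain under inclusion. Its least member is $A\cap B$.*

*Proof.* Pick $u\in A\setminus B$. By (N), some $w$ sees $B$ but not $u$. Suppose that $p$ and $s$ see $A$ and give incomparable sets. Choose $q\in B$ seen by $p$ but not by $s$, and $r\in B$ seen by $s$ but not by $p$. Since $B$ is a clique, $(p,q,r,s)$ is taut. Lemma 2 gives $u\sim w$, a contradiction.

So the sets form a chain. Each contains $A\cap B$, and by (N) each vertex of $B\setminus A$ is missing from one of them. ∎

## 4. Proof of Theorem 1

### (a) ⇒ (b)

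Take a bad 2-cycle with its four paths, and put $T=T_0\cap T_1$. The ends of the paths do not satisfy (1). Hence $S_0,S_1$ are incomparable, and so are $T_0,T_1$.

The path from $S_i$ to $T_j$ therefore has an arc $P\to P'$ with $P\subseteq T$ and $P'\not\subseteq T$. Choose $y_{ij}\in P'\setminus T$. The set $P'\cap T$ is a node with $P\subseteq P'\cap T\subsetneq P'$, so it equals $P$. Since $P$ does not satisfy (1), some vertex of $S_{\bar i}$ lies outside $P$. That vertex is in $T$, so it also lies outside $P'$. By (N), some vertex $z_{ij}$ sees $P'$ but not all of $S_{\bar i}$. In particular, $z_{ij}$ sees $S_i$ and $y_{ij}$.

Now apply Lemma 3 in two ways.

- With $(A,B)=(S_i,S_{\bar i})$, it shows that the proper subsets $N[z_{i0}]\cap S_{\bar i}$ and $N[z_{i1}]\cap S_{\bar i}$ of $S_{\bar i}$ are nested. Choose $x_{\bar i}\in S_{\bar i}$ outside both. Doing this for both $i$ gives (F2).
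- With $(A,B)=(T_j,T_{\bar j})$, it gives a vertex $a_j$ that sees $T_j$ and no vertex of $T_{\bar j}\setminus T$. Since $x_0,x_1,y_{0j},y_{1j}\in T_j$ and $y_{i\bar j}\in T_{\bar j}\setminus T$, this gives (F1).

### (b) ⇒ (c)

Choose a frame with the fewest *cross pairs*, that is, pairs $(i,\ell)$ with $y_{i0}\sim y_{\ell1}$. Three applications of Lemma 2 supply the non-adjacencies we need. Let $i,j,\ell\in\{0,1\}$.

1. The sequence $(z_{ij},x_i,x_{\bar i},z_{\bar i\ell})$ is taut, so $z_{ij}\not\sim z_{\bar i\ell}$. Also $z_{ij}\not\sim y_{\bar i\ell}$, since otherwise $u=y_{\bar i\ell}$ and $w=a_{\bar\ell}$ contradict the lemma.
2. The sequence $(z_{ij},y_{ij},x_{\bar i},a_{\bar j})$ is taut, so $z_{ij}\not\sim a_{\bar j}$. Also $z_{ij}\not\sim y_{i\bar j}$, since otherwise $u=y_{i\bar j}$ and $w=a_j$ contradict the lemma.
3. We have $z_{i0}\not\sim z_{i1}$. Otherwise $(y_{i0},z_{i0},z_{i1},y_{i1})$ is taut by item 2, and $u=x_{\bar i}$ and $w=z_{i0}$ contradict the lemma.

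Thus, among the ten $x$-, $y$- and $z$-vertices, $z_{ij}$ sees only itself, $x_i$ and $y_{ij}$. The ten vertices are distinct: $x_{\bar i}$ sees $y_{ij}$ but not $z_{ij}$, and in every other pair some $z$-vertex sees exactly one member. As $G$ has no induced $C_4$, they induce a graph built by steps 1 and 2 of Section 2.

If there is no cross edge, this graph is $G_1$. Otherwise, a cross edge $y_{i0}y_{\ell1}$ makes $(a_0,y_{i0},y_{\ell1},a_1)$ taut, so $a_0\not\sim a_1$.

Let $Y_j$ be covered, and suppose that $a_j\sim z_{ij}$ for some $i$. Replace $y_{ij}$ by $a_j$ and keep the other eleven entries of the frame. Since $a_j\sim z_{ij}$ and $a_j\not\sim a_{\bar j}$, the result is again a frame. It has fewer cross pairs, because the old $y_{ij}$ sees a vertex of $Y_{\bar j}$ and $a_j$ sees none. This contradicts our choice.

Together with item 2, this shows that $a_j$ sees no $z$-vertex when $Y_j$ is covered. Each of the ten vertices does see a $z$-vertex, so $a_j$ is not one of them. By (F1), its neighbours among them are exactly $\{x_0,x_1\}\cup Y_j$. Since $a_0\not\sim a_1$, adding $a_j$ for each covered $Y_j$ carries out step 3 of Section 2. We obtain an induced copy of one of $G_1,\dots,G_7$.

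### (c) ⇒ (b)

Use the labels of Section 2. If $Y_j$ is covered, $a_j$ is already defined. If not, the table shows that some vertex of $Y_j$ lies on no cross edge, and we take it as $a_j$. Then (F1) and (F2) hold.

### (b) ⇒ (a)

For a nonempty clique $K$, let $\langle K\rangle$ be the intersection of the maximal cliques containing $K$. This is the smallest node containing $K$. A vertex $v$ that sees $K$ also sees $\langle K\rangle$, because $K\cup\{v\}$ extends to a maximal clique.

Given a frame, define nodes $S_i\subseteq P_{ij}\subseteq T_j$ by

$$S_i=\langle\{x_i\}\rangle,\qquad P_{ij}=\langle\{x_i,y_{ij}\}\rangle,\qquad T_j=\langle\{x_0,x_1,y_{0j},y_{1j}\}\rangle.$$

Since $z_{ij}$ sees $P_{ij}$, we have $x_{\bar i}\notin P_{ij}$. Since $a_{\bar j}$ sees $T_{\bar j}$, we have $y_{ij}\notin T_{\bar j}$.

Refine the chain $S_i\subseteq P_{ij}\subseteq T_j$ to a directed path in $\mathcal A(G)$. Its nodes up to $P_{ij}$ omit $x_{\bar i}\in S_{\bar i}$. Its nodes from $P_{ij}$ onward contain $y_{ij}\notin T_{\bar j}$. So no node of the path satisfies (1), and $S_0,S_1,T_0,T_1$ form a bad 2-cycle. ∎

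## 5. The consequence for leaf powers

A graph $G$ is a *leaf power* if there are an integer $k\ge2$ and a tree $R$ with leaf set $V(G)$ such that $u\sim v$ exactly when their distance $d(u,v)$ in $R$ is at most $k$. Frames also give a uniform proof of the results of [8] on leaf powers.

**Proposition 4.** *A leaf power has no frame.*

*Proof.* Suppose it has one. By (F2), $x_0\ne x_1$. After subdividing every edge of $R$ and doubling $k$, we may assume that the midpoint $m$ of the path from $x_0$ to $x_1$ is a vertex of $R$. Put $h(v)=d(v,m)$, so that $h(x_0)=h(x_1)$. Let $B_i$ be the component of $R-m$ containing $x_i$. We always have $d(u,v)\le h(u)+h(v)$, with equality if $B_i$ contains exactly one of $u,v$.

First, $z_{ij}\in B_i$ for all $i,j$. Otherwise

$$d(z_{ij},x_{\bar i})\le h(z_{ij})+h(x_i)=d(z_{ij},x_i)\le k,$$

contrary to (F2).

Let $y^*$ minimize $h$ among the four $y$-vertices. By (F1), we can choose $j$ with $a_j\not\sim y^*$. Then choose $i$ with $a_j\notin B_i$. We get

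$$h(a_j)+h(x_i)=d(a_j,x_i)\le k<d(a_j,y^*)\le h(a_j)+h(y_{ij}).$$

Hence $h(y_{ij})>h(x_i)=h(x_{\bar i})$. Also $d(a_j,y_{ij})\le k<h(a_j)+h(y_{ij})$, so $y_{ij}\notin B_i$. Therefore

$$k\ge d(z_{ij},y_{ij})=h(z_{ij})+h(y_{ij})>h(z_{ij})+h(x_{\bar i})\ge d(z_{ij},x_{\bar i})>k,$$

a contradiction. ∎

**Corollary 5 ([8]).** *None of $G_1,\dots,G_7$ is a leaf power, and the clique arrangement of a leaf power has no bad 2-cycle.*

*Proof.* Each of the seven graphs has a frame, as shown in (c) ⇒ (b), so Proposition 4 gives the first assertion. For the second, we use the standard fact that every leaf power is strongly chordal (see [2, 6]). By Theorem 1, a bad 2-cycle would then give a frame, contradicting Proposition 4. ∎

## References

[1] E. Bibelnieks and P. M. Dearing, Neighborhood subtree tolerance graphs, *Discrete Applied Mathematics* 43 (1993), 13–26.

[2] A. Brandstädt, C. Hundt, F. Mancini and P. Wagner, Rooted directed path graphs are leaf powers, *Discrete Mathematics* 310 (2010), 897–910.

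[3] M. Dupré la Tour, M. Lafond and N. Ndiaye, Recognizing leaf powers and pairwise compatibility graphs is NP-complete, *Proceedings of SODA 2026*; arXiv:2510.19763.

[4] M. Farber, Characterizations of strongly chordal graphs, *Discrete Mathematics* 43 (1983), 173–189.

[5] M. Groshaus and J. L. Szwarcfiter, On hereditary Helly classes of graphs, *Discrete Mathematics and Theoretical Computer Science* 10(1) (2008), 71–78.

[6] M. Lafond, On strongly chordal graphs that are not leaf powers, *Proceedings of WG 2017*; arXiv:1703.08018.

[7] R. Nevries and C. Rosenke, Characterizing and computing the structure of clique intersections in strongly chordal graphs, *Discrete Applied Mathematics* 181 (2015), 221–234.

[8] R. Nevries and C. Rosenke, Towards a characterization of leaf powers by clique arrangements, arXiv:1402.1425 (2014). Later versions appeared in *Proceedings of SOFSEM 2015* and *Graphs and Combinatorics* 32 (2016), 2053–2077.
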